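\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ff}{\mathfrak{f}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Lie}{Lie}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{obs}[thm]{Observation}

\begin{document}
\title[Spheres in horospheres]{Spheres in horospheres: a short proof of equidistribution and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

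\begin{abstract}
A theorem of A.~Katz asserts that large spheres in a dense horospherical orbit equidistribute. We show that this is false for hyperbolic manifolds containing a closed totally geodesic hypersurface. We determine exactly when it holds, and give a short proof in those cases, for every lattice, by viewing the sphere as a unipotent trajectory.
\end{abstract}
\maketitle

\section{Introduction}
M.~Ratner's classification of invariant measures~\cite{ratner-measure} describes the averages of a function over large pieces of a unipotent orbit. It is natural to ask the same question about thin subsets of the orbit. The model result is that spheres of growing radius in $\R^d$, $d\geq2$, equidistribute modulo $\Z^d$ (see~\cite{randol}). This article concerns the semisimple analogue stated by A.~Katz in~\cite[Theorem~1.1]{katz}.

Let $G$ be a connected semisimple Lie group, $\Gamma\leq G$ a lattice, and $\mu$ the invariant probability measure on $X=G/\Gamma$. Fix a Cartan involution $B\mapsto -B^*$ of $\fg=\Lie(G)$, with associated subgroup $K$, and an element $Y=Y^*$ of $\fg$. Put $a_R=\exp((\log R)Y)$ and $M=Z_K^\circ(Y)$. Let $H$ be the horospherical subgroup expanded by $a_R$ for $R>1$. We assume that $H\simeq\R^d$ with $d\geq2$, and write $u_v=\exp v$ for $v\in\fh=\Lie(H)$. For the unit sphere $S\subset\fh$, with its normalized measure, set
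\[
\sigma_Rf(x)=\int_S f(u_{Rv}x)\,dv .
\]
Katz defines $\sigma_R$ as an average over an $M$-conjugacy class in $H$, and identifies it with this integral in~\cite[(2.1)]{katz}. Accordingly, \emph{we assume throughout that $M$ is transitive on $S$}.

A point $x$ is \emph{$H$-generic} if $\overline{Hx}=X$. The assertion of~\cite[Theorem~1.1]{katz}, made for $\Gamma$ cocompact or arithmetic, is that
\begin{equation}\label{eq:claim}
\lim_{R\to\infty}\sigma_Rf(x)=\int_Xf\,d\mu
\quad\text{for all $H$-generic $x$ and all $f\in C_c(X)$.}
\end{equation}
This cannot be proved in the stated generality, because \emph{it is false} (Example~\ref{ex:counter}). Our first theorem proves it whenever it is true. Let $\fs$ be the ideal of $\fg$ generated by $\fh$. Let $F\leq G$ be the connected subgroup whose Lie algebra $\ff$ is generated by the elements $v+v^*$, $v\in\fh$.

\begin{thm}\label{thm:main}
Let $\Gamma$ be any lattice. Assume that $\fs$ has real rank at least two, or that every $F$-orbit in $X$ is dense. Then~\eqref{eq:claim} holds.
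\end{thm}

\begin{ex}
The two main examples of~\cite{katz} are $G=SL_{d+1}(\R)$ and $G=SO(d+1,1)^\circ$. In both, $M=SO(d)$ and $F=SO(d,1)^\circ$. In the first, the theorem applies to every lattice. In the second, by~\cite{ratner-top}, it applies exactly when the hyperbolic orbifold $K\backslash X$ has no immersed totally geodesic hypersurface of finite volume.
\end{ex}

Our second theorem shows that the hypothesis is necessary.

\begin{thm}\label{thm:converse}
Assume that $\fs$ has real rank one, that some $F$-orbit is not dense, and that $H$-generic points exist. Then there is $0\leq f\in C_c(X)$ with $\int f\,d\mu>0$ such that
$\liminf_{R\to\infty}\sigma_Rf(x)=0$
for a dense $G_\delta$ set of $H$-generic points $x$.
\end{thm}

The reason can be seen in the upper half-space. A horizontal sphere of radius $R$ at height one lies on a hemisphere of radius $\sqrt{1+R^2}$, and this hemisphere may project to a closed hypersurface.

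\begin{ex}\label{ex:counter}
Let $G=SO(x_1^2+x_2^2+x_3^2-7x_0^2)^\circ$ and $\Gamma=G\cap SL_4(\Z)$. The form is anisotropic over $\mathbb{Q}$, so $\Gamma$ is both arithmetic and cocompact. Let $K$ be the stabilizer of $e_0$, and let $a_R$ act in the $(x_0,x_1)$-plane. Then $H\simeq\R^2$, $M=SO(2)$, and $F$ fixes $e_1$. Since $\Gamma Fe_1\subset\Z^4$, the orbit $F\Gamma$ is not dense. Almost every point is $H$-generic by Moore's ergodicity theorem. Hence~\eqref{eq:claim} fails, although all the hypotheses of~\cite[Theorem~1.1]{katz} hold.
\end{ex}

We do not treat $M$-orbits smaller than a sphere. For those the assertion can fail trivially: if $G=Sp_4(\R)$ and $H$ is the group of symmetric $2\times2$ matrices, then $M=SO(2)$ fixes the identity matrix, and the corresponding average is a point mass.

The quantitative result on annuli, \cite[Theorem~1.3]{katz}, is unaffected. Our third theorem recovers it, with $\omega_{\mathrm{critical}}=\max(0,1-\gamma)$, without disjointness or Fourier analysis.

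\begin{thm}\label{thm:annuli}
Let $f\in C_c(X)$, $x\in X$ and $\gamma>0$. Assume that the average of $f(u_vx)$ over $\|v\|\leq r$ equals $\int f\,d\mu+O(r^{-\gamma})$ as $r\to\infty$. Then for $0<\omega\leq1$,
\[
\frac1{R^\omega}\int_0^{R^\omega}\sigma_{R/2+t}f(x)\,dt=\int_Xf\,d\mu+O(R^{1-\gamma-\omega}).
\]
\end{thm}

Like~\cite{katz}, the proof of Theorem~\ref{thm:main} rests on Ratner's theorem and on the work of Dani and Margulis. The simplification is that $S$, viewed in a flag variety of $G$, is an orbit of the noncompact group $F$. Up to a bounded factor the sphere is therefore a polynomial trajectory, and the standard non-divergence and linearization theorems apply to it as they stand. What remains is a connectedness argument (Lemma~\ref{lem:cusp}) and the computation of a trace (Lemma~\ref{lem:trace}). We need no approximation by tangent planes, generic hyperplanes, $(C,\alpha)$-good estimates on spheres, $M$-types or arithmeticity.

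The closest earlier work is that of N.~Shah on expanding translates of curves, extended to general groups by P.~Yang~\cite{yang}, and we follow its overall scheme. Since $u_{Rv}x=a_Ru_v(a_R^{-1}x)$, the uniform theorem of~\cite{shah-sl} already gives Theorem~\ref{thm:main} for compact quotients of $SL_{d+1}(\R)$. In general it does not, because $a_R^{-1}x$ may leave every compact set. Shah also found that subspheres obstruct equidistribution in hyperbolic manifolds~\cite{shah-so}. Theorem~\ref{thm:converse} combines his obstruction with Baire's theorem.

\section*{Organization of the paper}
Theorem~\ref{thm:main} is proved in \S2, Theorem~\ref{thm:converse} in \S3 and Theorem~\ref{thm:annuli} in \S4. The results of~\cite{katz} on nilmanifolds are independent of these and are not discussed.

\section{Equidistribution of spheres}
As $M$ acts irreducibly on $\fh$, this space lies in one simple ideal, which is $\fs$, and in one eigenspace of $\ad Y$. We scale $Y$ so that the eigenvalue is $1$. Then $a_Ru_va_R^{-1}=u_{Rv}$ and
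\[
Y\in\fs=\fh^*\oplus[\fh,\fh^*]\oplus\fh .
\]
Give $\fg$ the inner product proportional to $\kappa(B,B'^*)$, where $\kappa$ is the Killing form, for which
\begin{equation}\label{eq:triple}
[[v,v^*],v]=2\|v\|^2v\qquad(v\in\fh).
\end{equation}
This can be arranged for one restricted root vector $v$, and it then holds for all $v$ by transitivity. The normalization only rescales $R$. For $v\in S$, the elements $v,v^*$ generate a copy of $\mathfrak{sl}_2(\R)$, in which we identify them with the matrix units $E_{12},E_{21}$.

Let $V=\bigwedge\fg$, with the induced inner product, so that $B^*$ acts as the adjoint of $B$. Write $V=\bigoplus_{j\in\Z}V_j$ for the eigenspace decomposition of $Y$, and $\pr_j$ for the orthogonal projections. Let $P=\exp(\fh^*)Z_G(Y)$ be the parabolic subgroup opposite to $H$. For $q\in P$ with component $\bar q\in Z_G(Y)$, we have $a_Rqa_R^{-1}\to\bar q$ as $R\to\infty$, locally uniformly in $q$. Moreover
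\begin{equation}\label{eq:P}
qw\in V_{\leq j}\quad\text{and}\quad\pr_j(qw)=\bar q\,\pr_j(w)\qquad(w\in V_{\leq j}).
\end{equation}

We call a subset of $V$ \emph{discrete} if it meets every bounded set in a finite set. A map $\Psi:\R^{d-1}\to G$ is \emph{polynomial} if it is continuous and $\Ad\circ\Psi$ is polynomial. Throughout this section, $x=g_0\Gamma$ is an $H$-generic point.

\begin{obs}\label{obs:fixed}
Let $\Gamma p\subset V$ be discrete. If a subgroup $J\leq G$ fixes $gp$ and $Jg\Gamma$ is dense, then $G$ fixes $p$.
\end{obs}
\begin{proof}
The dense set $\Gamma g^{-1}Jg$ maps $p$ into $\Gamma p$. Hence the connected set $Gp$ is contained in $\Gamma p$.
\end{proof}

\subsection{The sphere as a polynomial trajectory}
The map $v\mapsto Pu_v$ identifies $\fh$ with an open subset of $P\backslash G$. In this chart, the right action of $B\in\fg$ is the vector field $\xi_B(v)=\pr_1(\Ad(u_v)B)$.

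\begin{lem}\label{lem:F}
The group $F$ preserves $S\subset P\backslash G$, and $F\cap M$ is transitive on $S$. The algebra $\ff$ has zero centralizer in $\fs$ and is spanned by nilpotent elements.
\end{lem}
\begin{proof}
For $b\in\fh$ we have $\xi_{b+b^*}(v)=b+\frac12[v,[v,b^*]]$. If $v\in S$, then $[v^*,[v^*,v]]=-2v^*$ by~\eqref{eq:triple}, so
\[
\langle\xi_{b+b^*}(v),v\rangle=\langle b,v\rangle-\langle b^*,v^*\rangle=0 .
\]
Thus $F$ preserves $S$. The elements $[b+b^*,c+c^*]=[b,c^*]-[b,c^*]^*$, with $b,c\in\fh$, span $\Lie(M)\cap\fs$. The other simple ideals commute with $\fh$, so $F\cap M$ is transitive on $S$.

It follows that an element of $\fs$ centralizing $\ff$ has no component in $\fh$ or $\fh^*$. Since it commutes with every $b+b^*$, it commutes with $b$ and $b^*$ separately, and so it is zero. Now $\ff=\ff^*$ is reductive with zero centre, hence semisimple. It is generated by symmetric elements, so it has no compact factor. Such an algebra is spanned by its nilpotent elements.
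\end{proof}

Fix $v_0\in S$. By the lemma there are nilpotent $B_1,\dots,B_{d-1}\in\ff$ such that the vectors $\xi_{B_j}(v_0)$ form a basis of $T_{v_0}S$, and we can write
\[
\Theta(s):=u_{v_0}\exp(s_1B_1)\cdots\exp(s_{d-1}B_{d-1})=q(s)u_{\phi(s)},
\]
with smooth maps $q:\R^{d-1}\to P$ and $\phi:\R^{d-1}\to S$. On some neighbourhood $U$ of $0$, the map $\phi$ is a chart of $S$ around $v_0$. Set
\begin{equation}\label{eq:theta}
\Theta_R(s)=a_R\Theta(s)a_R^{-1}=\bigl(a_Rq(s)a_R^{-1}\bigr)\,u_{R\phi(s)} .
\end{equation}
These maps are polynomial, of degree bounded independently of $R$.

Fix an open cube $Q\subset U$. Let $\nu_R$ be the image of the normalized Lebesgue measure on $Q$ under $s\mapsto\Theta_R(s)x$. We will show that $\nu_R\to\mu$. Note that
\begin{equation}\label{eq:norm}
\sup_{s\in Q}\|\Theta_R(s)w\|\gg\|w\|_R:=\max_{v\in S}\|u_{Rv}w\|,
\end{equation}
uniformly in $R\geq1$ and $w\in V$. Indeed, the first factor on the right of~\eqref{eq:theta} stays in a compact set. The functions $v\mapsto u_{Rv}w$ lie in a fixed finite-dimensional space of analytic functions on the connected manifold $S$, and on this space the supremum over $\phi(Q)$ is a norm.

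\subsection{Non-divergence of spheres}
We use the Dani--Margulis criterion~\cite{dm91} in the following form.

\begin{thm}[{\cite[Theorems~2.1, 2.2]{shah96}}]\label{thm:nondiv}
There is a finite set $\mathcal P\subset V$ with the following properties. Each $p\in\mathcal P$ spans a line whose stabilizer is a proper parabolic subgroup, and $\Gamma p$ is discrete. Given $D$ and $\varepsilon>0$, there is a compact $C\subset X$ such that for every polynomial map $\Psi$ of degree at most $D$, either $\sup_{s\in Q}\|\Psi(s)w\|\leq1$ for some $w\in\Gamma\mathcal P$, or
\[
\vol\{s\in Q:\Psi(s)\Gamma\notin C\}\leq\varepsilon\vol(Q).
\]
\end{thm}

See also~\cite[\S5]{gorodnik}. Compact factors of $G$ play no role here, since dividing by them gives a proper map on $X$. The next lemma excludes the first alternative. It is modelled on~\cite[Lemma~5.1]{shah96}, which treats open subsets of $H$.

\begin{lem}\label{lem:cusp}
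For $p\in\mathcal P$, we have $\inf_{w\in g_0\Gamma p}\|w\|_R\to\infty$ as $R\to\infty$.
\end{lem}
\begin{proof}
Take an Iwasawa decomposition $G=KAN$ with $Y$ in the closed positive chamber. Some $p'\in Gp$ is fixed by $N$ and is an eigenvector of $A$, say $p'\in V_\lambda$. Thus $Gp\subset\R\cdot Kp'$. By~\eqref{eq:P}, for $g\in PN$ we have $gp'\in V_{\leq\lambda}$ and $\pr_\lambda(gp')\neq0$. The big Bruhat cell $PN$ is dense in $G$, so $Gp\subset V_{\leq\lambda}$.

Let $k\in K$. The image of $PNk^{-1}$ in $P\backslash G$ is dense, so it meets both the open unit ball of $\fh$ and its exterior. It is connected, so it meets $S$. Hence $\pr_\lambda(u_vkp')\neq0$ for some $v\in S$. Since $Kp'$ is compact, we get
\[
\max_{v\in S}\|\pr_\lambda(u_vw)\|\gg\|w\|\qquad(w\in Gp).
\]
Applying this to $a_R^{-1}w$ gives, for $R\geq1$,
\[
\|w\|_R\gg R^\lambda\|a_R^{-1}w\|\geq\max\bigl\{\|w\|,\ R\,\|w-\pr_\lambda w\|\bigr\}.
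\]
As $g_0\Gamma p$ is discrete, it remains to see that none of its elements lies in $V_\lambda$. Such an element $w$ would satisfy $u_vw-w\in V_{\leq\lambda}\cap V_{>\lambda}=0$ for all $v\in\fh$. By Observation~\ref{obs:fixed} with $J=H$, the group $G$ would then fix $p$, which it does not.
\end{proof}

\begin{cor}\label{cor:tight}
For every $\varepsilon>0$ there is a compact $C\subset X$ such that, for every $g\in G$, we have $\nu_R(g^{-1}C)\geq1-\varepsilon$ for all $R\geq R_0(g)$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:nondiv} to $\Psi=g\Theta_Rg_0$, and use~\eqref{eq:norm} and Lemma~\ref{lem:cusp}.
\end{proof}

It will be important that $C$ does not depend on $g$.

\subsection{Limit measures of spheres}
Let $W\leq H$ be a nontrivial one-parameter subgroup. Let $\mathcal H$ be the family of proper closed connected subgroups $L<G$ such that $L\cap\Gamma$ is a lattice in $L$ and some $\Ad$-unipotent one-parameter subgroup of $L$ is ergodic on $L/(L\cap\Gamma)$. For $L\in\mathcal H$, let $p_L\in V$ span the top exterior power of $\Lie(L)$. The \emph{tube} $\mathcal T_L\subset X$ consists of the points $g\Gamma$ such that $g^{-1}Wg$ lies in $L$ but in no smaller member of $\mathcal H$.

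\begin{thm}[Ratner, Dani--Margulis, Shah]\label{thm:lin}\
\begin{enumerate}
\item A $W$-invariant probability measure on $X$ other than $\mu$ gives positive mass to $\mathcal T_L$ for some $L\in\mathcal H$.
\item For $L\in\mathcal H$, the orbit $\Gamma p_L$ is discrete.
\item Given a compact $C\subset\mathcal T_L$, $D$ and $\varepsilon>0$, there are a bounded set $\Phi\subset V$ and an open set $\mathcal O\supset C$ such that for every polynomial map $\Psi$ of degree at most $D$, either $\Psi(Q)w\subset\Phi$ for some $w\in\Gamma p_L$, or
\[
\vol\{s\in Q:\Psi(s)\Gamma\in\mathcal O\}\leq\varepsilon\vol(Q).
\]
\end{enumerate}
\end{thm}

Part (1) is Ratner's theorem~\cite{ratner-measure} in the form of~\cite[Theorem~2.2]{mozes-shah}. Part (2) is~\cite[Theorem~3.4]{dm93}. Part (3) is~\cite[Theorem~4.1]{shah96}, which rests on~\cite[Proposition~5.4]{shah94}.

The following lemma takes the place of Shah's ``basic lemma''~\cite{shah-sl}. Its proof is in the spirit of Kempf and Ness~\cite{kempf-ness}.

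\begin{lem}\label{lem:trace}
Let $E=\{z\in V:u_vz\in V_{\leq0}\text{ for all }v\in S\}$, and let $z\in E$. Then $\pr_0(u_vz)\in Gz$ for all $v\in S$, and $F$ fixes $z$. If $\fs$ has real rank at least two, then $\fs$ annihilates $z$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:F} and~\eqref{eq:P}, the space $E$ is $F$-invariant. Since $\ff=\ff^*$, the orthogonal projection $\Pi$ onto $E$ commutes with $F$. The linear form $B\mapsto\tr_V(\Pi B)$ on $\fs$ is therefore $F$-invariant. Its Killing dual centralizes $\ff$, so the form is zero.

For $v\in S$ put $k_v=\exp\frac\pi4(v-v^*)$ and $Z_v=Y-\frac12[v,v^*]$. By~\eqref{eq:triple}, $Z_v$ commutes with $v$ and $v^*$. A computation with $2\times2$ matrices gives
\[
u_v\in Pk_v,\qquad Y_v:=\Ad(k_v^{-1})Y=Z_v+\tfrac12(v+v^*).
\]
Thus $k_vE\subset V_{\leq0}$. For an orthonormal basis $(z_n)$ of $E$, every term of
\[
\sum_n\langle Yk_vz_n,k_vz_n\rangle=\tr_V(\Pi Y_v)=0
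\]
is non-positive, hence zero. So $k_vE\subset V_0$, and~\eqref{eq:P} gives $\pr_0(u_vz)\in Gz$. It also follows that $E$ is annihilated by each $Y_v$, and hence by $Y_v-Y_{-v}=v+v^*$ and by $Y_v+Y_{-v}=2Z_v$. In particular $F$ fixes $z$.

If all $Z_v$ vanish, polarization shows that the symmetric part of $[\fh,\fh^*]$ is $\R Y$, so $\fs$ has real rank one. Otherwise take $Z_v\neq0$. Since $Z_v$ is symmetric and not central, $c=[Z_v,b]\neq0$ for some $b\in\fh$. Then $E$ is annihilated by $[Z_v,b+b^*]=c-c^*$ and by $c+c^*$, hence by $c$ and $c^*$. It is also annihilated by their conjugates under $F\cap M$, and these generate $\fs$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:tight}, any limit $\nu=\lim\nu_{R_i}$ with $R_i\to\infty$ is a probability measure. We have
\[
\Theta_R\bigl(s+\tfrac tRe_1\bigr)=\exp\bigl(\tfrac tR\Ad(a_Ru_{v_0})B_1\bigr)\,\Theta_R(s).
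\]
As $R\to\infty$, the shift of $s$ tends to zero and the first factor on the right tends to $u_{t\xi}$, where $\xi=\xi_{B_1}(v_0)\neq0$. So $\nu$ is invariant under $W=\{u_{t\xi}:t\in\R\}$.

Suppose that $\nu\neq\mu$. Then some tube $\mathcal T_L$ contains a compact set of $\nu$-measure $2\varepsilon>0$. Apply Theorem~\ref{thm:lin}(3) to this set and to $\Theta_{R_i}g_0$. For large $i$ the second alternative fails. By~\eqref{eq:norm}, we obtain $w_i\in g_0\Gamma p_L$ with $\|w_i\|_{R_i}$ bounded. For $z_i=a_{R_i}^{-1}w_i$, this says that
\begin{equation}\label{eq:weights}
\max_{v\in S}\|\pr_j(u_vz_i)\|\ll R_i^{-j}\qquad\text{for every }j.
\end{equation}
The seminorm $z\mapsto\max_{v\in S,\,j\geq0}\|\pr_j(u_vz)\|$ is a norm on $V$: if it vanishes at $z$, then $z\in E$, and $0\in Gz$ by Lemma~\ref{lem:trace}. Hence $(z_i)$ is bounded. We may assume that $z_i\to z$, and then $z\in E$ by~\eqref{eq:weights}.

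We claim that $z\in Gp_L$. Take $C$ from Corollary~\ref{cor:tight} with $\varepsilon=\frac12$, and a compact $\tilde C\subset G$ projecting onto it. If $T_i\to\infty$ slowly enough, then $R_i/T_i\to\infty$, and for large $i$ there are $s_i\in Q$ with $a_{T_i}^{-1}\Theta_{R_i}(s_i)x\in C$. We may assume that $s_i\to s$. The vectors
\[
a_{T_i}^{-1}\Theta_{R_i}(s_i)w_i=a_{R_i/T_i}\Theta(s_i)z_i
\]
lie in the closed set $\tilde C\Gamma p_L\subset Gp_L$. Both $\Theta_{R_i}(s_i)w_i$ and $\Theta(s_i)z_i$ are bounded. So the left side shows that the components of positive weight tend to zero, and the right side shows the same for negative weight. The vectors therefore converge to
\[
\pr_0(\Theta(s)z)=\overline{q(s)}\,\pr_0(u_{\phi(s)}z),
\]
which lies in $Gz$ by Lemma~\ref{lem:trace}. This proves the claim.

If $\fs$ has real rank at least two, it annihilates $z$. Being an ideal, it annihilates $g_0p_L$ too, and we apply Observation~\ref{obs:fixed} with $J=H$. If all $F$-orbits are dense, we apply it with $J=F$, which fixes $z$. In both cases $G$ fixes $p_L$, so $L$ is normal. Since $\mathcal T_L\neq\emptyset$, the ideal $\Lie(L)$ contains $\xi$, and hence $\fs$. But then the proper closed orbit $Lx=g_0L\Gamma/\Gamma$ contains $Hx$, a contradiction. Thus $\nu_R\to\mu$ for every cube $Q\subset U$.

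Finally, let $f\in C_c(X)$ and $\psi\in C_c(U)$. Cut the support of $\psi$ into small cubes. On each of them, $\psi$ and the factor $a_Rq(s)a_R^{-1}$ in~\eqref{eq:theta} are nearly constant, uniformly for large $R$. Since $f$ is uniformly continuous and $\mu$ is $G$-invariant, we get
\[
\int\psi(s)f(u_{R\phi(s)}x)\,ds\longrightarrow\int\psi\,ds\int_Xf\,d\mu .
\]
The point $v_0$ was arbitrary, so a partition of unity on $S$ gives~\eqref{eq:claim}.
\end{proof}

\section{Spheres in totally geodesic hypersurfaces}
Assume that $\fs$ has real rank one. Since $\fh$ is abelian, $\fs\simeq\mathfrak{so}(d+1,1)$. Then $\ff\simeq\mathfrak{so}(d,1)$ is a maximal subalgebra of $\fs$, of codimension $d+1$, and $Y=\frac12[v,v^*]$ for all $v\in S$. Let $G_1$ be the connected normal subgroup with Lie algebra $\fs$. The group $K_1=K\cap G_1$ is compact, and $K_1\cap F$ has codimension $d$ in it.

\begin{lem}\label{lem:hemisphere}
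If $T=\sqrt{1+R^2}$, then $u_{Rv}a_T\in K_1F$ for all $v\in S$.
\end{lem}
\begin{proof}
In the copy of $SL_2$ attached to $v$, the element $g=u_{Rv}a_T$ satisfies
\[
g=\frac1{\sqrt T}\begin{pmatrix}T&R\\0&1\end{pmatrix},\qquad
g^{\mathsf T}g=\begin{pmatrix}T&R\\R&T\end{pmatrix}=\exp\bigl(t(v+v^*)\bigr),
\]
where $\sinh t=R$. The polar decomposition gives $g\in K_1\exp\frac t2(v+v^*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Since an $H$-generic point exists, the subgroup $G_1\Gamma$ is dense in $G$, and all $G_1$-orbits are dense in $X$. Let $Fy_0$ be a non-dense orbit. The group $F$ is generated by unipotent one-parameter subgroups, so Ratner's theorem~\cite{ratner-top} gives $\overline{Fy_0}=Ly_0$ for a closed subgroup $L\supset F$. This subgroup does not contain $G_1$. Hence $\Lie(L)\cap\fs=\ff$, and $\dim L\leq\dim G-d-1$.

The closed set $\Omega=K_1Ly_0$ is thus a smooth image of a manifold of dimension $d+\dim L<\dim G$. In particular $\Omega\neq X$. Choose a nonzero $f\geq0$ in $C_c(X\setminus\Omega)$. By Lemma~\ref{lem:hemisphere},
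\begin{equation}\label{eq:zero}
\sigma_Rf\bigl(a_{\sqrt{1+R^2}}\,y\bigr)=0\qquad(R>0,\ y\in Fy_0).
\end{equation}

By Mautner's lemma, a function in $L^2(X)$ invariant under the flow $a_T$ is $G_1$-invariant, hence constant. So the set $\mathcal D$ of points $y$ for which every tail $\{a_Ty:T>n\}$ is dense has full measure. This set is $P$-invariant, because $a_Tqa_T^{-1}$ converges for $q\in P$. Since $\Lie(P)+\ff=\fg$, the set $PFy_0$ is open, so it meets $\mathcal D$. Therefore $Fy_0$ meets $\mathcal D$.

Taking $y\in Fy_0\cap\mathcal D$ in~\eqref{eq:zero} shows that each of the open sets
\[
\{x\in X:\sigma_Rf(x)<1/n\text{ for some }R>n\},\qquad n\geq1,
\]
is dense. The $H$-generic points form a $G_\delta$ set which contains a dense orbit. Baire's theorem completes the proof.
\end{proof}

\begin{rem}
The argument of~\cite[\S2]{katz} breaks down at the following point. It removes neighbourhoods of the singular tubes, chosen for a fixed radius $R$. It then applies the uniform theorem of Dani and Margulis, which requires $R$ to exceed a threshold depending on those neighbourhoods. The neighbourhoods would have to be independent of $R$, and this is not shown. In \S2, the required uniformity comes from the analysis of~\eqref{eq:weights}.
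\end{rem}

\section{Averages over annuli}
\begin{proof}[Proof of Theorem~\ref{thm:annuli}]
Put $\Delta(t)=\sigma_tf(x)-\int f\,d\mu$. In polar coordinates, the hypothesis says that
\[
I(r):=\int_0^rt^{d-1}\Delta(t)\,dt=O(r^{d-\gamma}).
\]
For $r_1=R/2$ and $r_2=R/2+R^\omega\leq3R/2$, integration by parts gives
\[
\int_{r_1}^{r_2}\Delta(t)\,dt=\Bigl[t^{1-d}I(t)\Bigr]_{r_1}^{r_2}+(d-1)\int_{r_1}^{r_2}t^{-d}I(t)\,dt=O(R^{1-\gamma}).
\]
Divide by $R^\omega$.
\end{proof}

\end{document}
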